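\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Large data problem of the BGK model with specular reflection]{Large data problem of the BGK model with specular reflection: Convergence to equilibrium in arbitrary Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
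A gas in an insulated container is expected to relax to the Maxwellian determined by its conserved quantities. For large solutions of the BGK model with specular reflection, the H-theorem gives only convergence along subsequences to some Maxwellian, because part of the energy might escape to infinite velocities. In this work, we rule out this escape in every bounded Lipschitz domain of $\R^3$. For arbitrarily large initial data with finite energy-weighted entropy, we show that every mild solution converges strongly, together with its energy, to the unique Maxwellian with the same conserved quantities. No convexity, positive lower bound, or a priori bound on the macroscopic fields is assumed. The main difficulty is that billiard trajectories can refocus, so that the usual dispersive estimates are not available. We replace them by an estimate that combines velocity averaging in the speed variable with compensated integrability, and whose exponents match the entropy production of a cold beam crossing the rest of the gas.
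\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{BGK model with specular reflection}
Let $\Omega\subset\R^3$ be a bounded connected open set with Lipschitz boundary and outward normal $n$. The BGK model \cite{BGK} for a rarefied gas enclosed by perfectly reflecting walls reads
\begin{align}\label{BGK}
\begin{split}
\partial_tF+v\cdot\nabla_xF&=\cM(F)-F,\qquad (t,x,v)\in\R^+\times\Omega\times\R^3,\\
F(t,x,v)&=F(t,x,v-2(v\cdot n)n),\qquad x\in\partial\Omega,\\
F(0,x,v)&=F_0(x,v).
\end{split}
\end{align}
Any other constant collision frequency reduces to this one by rescaling $(t,x)$. The local Maxwellian and the macroscopic fields are
\[
\cM(F)=\frac{\rho}{(2\pi T)^{3/2}}e^{-\frac{|v-U|^2}{2T}},\qquad
(\rho,\ \rho U,\ 3\rho T)=\int_{\R^3}(1,\ v,\ |v-U|^2)F\,dv,
\]
with $\cM(F)=0$ where $\rho=0$. We write $M=\cM(F)$ throughout. By construction,
\begin{equation}\label{cancel}
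\int_{\R^3}(M-F)(1,v,|v|^2)\,dv=0 .
\end{equation}
Let $\mathcal R_\Omega$ be the space of rigid motions $k(x)=k_0+k_1\times x$ with $k\cdot n=0$ a.e.\ on $\partial\Omega$. It is trivial unless $\Omega$ has an axis of rotational symmetry. The mass, the energy, and the angular momenta
\begin{equation}\label{conserv}
\int_{\Omega\times\R^3}F\,\big(1,\ |v|^2,\ k(x)\cdot v\big)\,dvdx,\qquad k\in\mathcal R_\Omega,
\end{equation}
are conserved. We call \emph{equilibrium} any function
\begin{equation}\label{equil}
\mu(x,v)=\exp\big(\alpha+k(x)\cdot v-\beta|v|^2\big),\qquad \alpha\in\R,\quad k\in\mathcal R_\Omega,\quad\beta>0.
\end{equation}
The entropy $\int F\ln F$ is dissipated at the local rate
\begin{equation}\label{defD}
D(t,x):=\int_{\R^3}(F-M)\ln\frac FM\,dv\ \ge\ 4\int_{\R^3}(\sqrt M-\sqrt F)^2dv .
\end{equation}

Global weak solutions of the BGK model were constructed by Perthame \cite{Perthame}. Perthame and Pulvirenti \cite{PP} proved uniqueness on the torus by means of weighted $L^\infty$ bounds that grow in time. Desvillettes \cite{Des} studied large solutions of the Boltzmann and BGK equations in a bounded domain with reflecting walls, and proved convergence to a Maxwellian along subsequences of times. That argument does not identify the limit. The conservation laws and the H-theorem allow a vanishing fraction of the mass to carry a fixed fraction of the energy to $|v|=\infty$. The limit would then be too cold, and could depend on the subsequence. A similar identification problem is studied for confining potentials in \cite{BC}. It does not arise for a diffusely reflecting wall of constant temperature, which prescribes the final temperature; see \cite{AN} for the Boltzmann equation.

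Convergence to the correct Maxwellian has been obtained under smallness or under a priori bounds. For the BGK model on the torus, it is proved near equilibrium in \cite{Yun}, and for large amplitude data with small relative entropy in \cite{BKLY}. Very recently, Lee \cite{Lee} obtained exponential convergence of the Perthame--Pulvirenti solutions on the torus, assuming that $\sup_{t,x}\rho<\infty$. For the Boltzmann equation, the classical conditional result is \cite{DV}. In domains with boundary, small BGK perturbations with diffuse reflection are treated in \cite{CKP}, and large data existence in a slab in \cite{CS}. For the Boltzmann equation with specular reflection in smooth convex domains, we refer to \cite{Guo,KL} near equilibrium and to \cite{DKL} for small relative entropy.

To our knowledge, the identification of the limit of large solutions of \eqref{BGK} has remained open in the literature since \cite{Des}, even for smooth data in a ball. In this paper we settle it in every bounded Lipschitz domain.

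\subsection{Main theorem and scheme of proof}
Let $\Phi_t$ be the billiard flow on $\Omega\times\R^3$, which is recalled in Section \ref{sec:basic}. We use the following notation.
\begin{itemize}
\item We set $\av v=(1+|v|^2)^{1/2}$, $w=\av v^2$, and $\|F\|_{L^1_2}=\int_{\Omega\times\R^3}w|F|\,dvdx$.
\item At a point where $\rho>0$, we set
\[
\xi=\frac{v-U}{\sqrt T},\qquad f=\frac{\rho}{(2\pi T)^{3/2}},\qquad R^2=1+|U|^2+T .
\]
Then $M=fe^{-|\xi|^2/2}$, and
\begin{equation}\label{elem}
\av v\le R\av\xi,\qquad\int\av\xi^2F\,dv=4\rho,\qquad \rho R^2\le\int wF\,dv\le3\rho R^2 .
\end{equation}
\item The letters $C$ and $c$ denote positive constants. We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ for $X\lesssim Y\lesssim X$. The measure of a set $B$ is $|B|$, and $a\vee b=\max\{a,b\}$.
\item A \emph{mild solution} of \eqref{BGK} is a non-negative $F\in C([0,\infty);L^1_2)$ such that
\begin{equation}\label{mild}
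F(t)=e^{-t}F_0\circ\Phi_{-t}+\int_0^te^{-(t-s)}M(s)\circ\Phi_{s-t}\,ds .
\end{equation}
Thus $\frac d{dt}F=M-F$ along almost every billiard trajectory.
\end{itemize}

\begin{theorem}\label{main}
Let $\Omega\subset\R^3$ be a bounded connected Lipschitz domain. Let $F_0\ge0$ have positive mass and satisfy
\begin{equation}\label{data}
\int_{\Omega\times\R^3}\av v^2F_0\ln(2+|v|+F_0)\,dvdx<\infty .
\end{equation}
Then \eqref{BGK} has a mild solution, and every mild solution has the following properties.
\begin{enumerate}
\item The bound \eqref{data} propagates uniformly in time:
\[
\sup_{t\ge0}\int_{\Omega\times\R^3}\av v^2F(t)\ln(2+|v|+F(t))\,dvdx<\infty .
\]
\item There is exactly one equilibrium $F_\infty$ whose conserved quantities \eqref{conserv} are those of $F_0$, and
\[
\lim_{t\to\infty}\|F(t)-F_\infty\|_{L^1_2}=0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
If $\mathcal R_\Omega=\{0\}$, then $F_\infty$ is the Maxwellian at rest with density $|\Omega|^{-1}\int F_0$ and temperature $\int|v|^2F_0/(3\int F_0)$. Condition \eqref{data} allows vacuum and unbounded data. It holds, for instance, if $F_0$ is bounded and has a finite moment of some order larger than two. Uniqueness of the solution is neither used nor claimed. One step of the proof is a compactness argument, so we obtain no rate of convergence, and the bound in (1) may depend on the solution.
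\end{remark}

Part (2) follows from part (1) by compactness, so the task is to prove (1). A fast particle normally gives its energy back to the bulk of the gas at its next collision. This mechanism fails if the fast particles travel together in a dense beam of very small volume, where they collide mostly with each other. Free transport would spread such a beam, but a curved wall can refocus it. In a prolate spheroid, for example, the rays leaving one focus accumulate on the major axis. In a Lipschitz domain, the billiard flow need not be differentiable, so its Jacobian cannot be used. We proceed in three steps.

First, we show that there are a time $t_0$ and a constant $K$ such that, for $t\ge t_0$,
\[
M\le g:=K\av v^{-6}
\]
outside a set $A$ of \emph{finite space-time measure}. Moreover, slow particles reach almost every point. A cold beam must therefore produce entropy: up to lower order terms, $|U|^2/T\lesssim D$.

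Second, we study the entropy of the part of $F$ above $g$, weighted by the energy. It is dissipated outside $A$. On $A$, we show that its production is bounded by $C(1+\rho T)$. It is essential that only the thermal energy appears here, and not the much larger kinetic energy $\rho|U|^2$ of the beam. If $F$ is far more concentrated in $v$ than $M$, the term $\rho T$ even comes with a negative sign.

Third, at the remaining points, where $F$ is spread in velocity, we prove a dispersive estimate of the form
\begin{equation}\label{scheme}
\iint\rho T\,dxdt\lesssim\iiint|v|^{4/7}F^{5/7}dvdxdt+\text{dissipation terms}.
\end{equation}
It uses only that reflections preserve the speed and the Lebesgue measure, and that the wall pushes inward. On a beam, H\"older's inequality bounds the velocity integral in \eqref{scheme} by
\[
(\rho T)^{5/7}\big(|U|^2/T\big)^{2/7}.
\]
By the first step, the second factor is controlled by $D^{2/7}$, and the estimate closes.

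Section \ref{sec:basic} collects basic estimates. The three steps are carried out in Sections \ref{sec:macro}, \ref{sec:entropy} and \ref{sec:disp}, and are combined in Section \ref{sec:proof}. Mild solutions are constructed in Appendix \ref{sec:exist}.

\section{Billiard flow and basic estimates}\label{sec:basic}

We first recall why the billiard flow is well defined. Let $\Sigma=\Omega\times\Sp$. For fixed $\omega\in\Sp$, the orthogonal projection of $\partial\Omega$ onto $\omega^\perp$ has Jacobian $|\omega\cdot n|$. By the area formula, almost every line parallel to $\omega$ meets $\partial\Omega$ at finitely many points, at which $n$ exists and $\omega\cdot n\ne0$. The same formula shows that the map from an entry point to the next exit point preserves $|\omega\cdot n|dS$, and that $dx=|\omega\cdot n|dS\,d\ell$ along chords. Specular reflection preserves $|\omega\cdot n|dSd\omega$. Hence the billiard map is invertible and preserves a finite measure. By Poincar\'e recurrence, the sum of the chord lengths diverges in both directions along almost every orbit.

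We thus obtain an almost everywhere defined flow $\Phi_s$ on $\Sigma$. It preserves $dxd\omega$ and has finitely many reflections in bounded time intervals. A particle of speed $|v|$ follows the same path with $s=|v|t$. This defines the flow on $\Omega\times\R^3$, which preserves $dxdv$, $|v|$, and $k(x)\cdot v$ for $k\in\mathcal R_\Omega$. The operators
\[
S_sh:=h\circ\Phi_s
\]
form a group of isometries of $L^1(\Sigma)$ and of $L^2(\Sigma)$. This group is strongly continuous, as one checks on $C_c(\Sigma)$.

We need two standard properties of bounded Lipschitz domains.
\begin{itemize}
\item[(G1)] There are $r_0,c_0>0$ and truncated cones $\mathcal C_x\subset B_{r_0}$ with vertex $0$ and volume $c_0$, chosen measurably from a finite family, such that $x-\mathcal C_x\subset\Omega$ for all $x\in\Omega$.
\item[(G2)] There is $b_0\in C_c^\infty(\R^3;\R^3)$ with $b_0\cdot n\ge1$ a.e.\ on $\partial\Omega$.
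\end{itemize}
Both follow by writing $\partial\Omega$ locally as a graph; for (G2), one glues the vertical directions with a partition of unity. We also use two results from the literature.

\begin{lemma}[Averaging lemma, \cite{GLPS}]\label{GLPS}
Let $I$ be an open interval. If $F_j$ and $(\partial_t+v\cdot\nabla_x)F_j$ are weakly relatively compact in $L^1(I\times\Omega\times\R^3)$, then $\int F_j\varphi\,dv$ is relatively compact in $L^1_{loc}(I\times\Omega)$ for every $\varphi\in C_c(\R^3)$.
\end{lemma}

\begin{lemma}[Compensated integrability, {\cite[Theorem 2.3]{Serre}}]\label{Serre}
Let $\mathbb A$ be a bounded, compactly supported field of symmetric positive semi-definite $3\times3$ matrices on $\R^3$, whose row-wise divergence is a finite measure of total mass $\|\operatorname{Div}\mathbb A\|$. Then
\[
\int_{\R^3}(\det\mathbb A)^{1/2}dx\le C\|\operatorname{Div}\mathbb A\|^{3/2}.
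\]
\end{lemma}

The next lemma records two elementary facts. For $j=0,1$, let $\chi_j(z)=\min\{(z-j)_+,1\}$.

\begin{lemma}\label{tools}
\emph{(1)} If a polynomial of degree at most two is bounded by $\eta$ in absolute value on a subset of $B_r\subset\R^3$ of measure at least $c$, then its coefficients are bounded by $C(r,c)\eta$.

\emph{(2)} Let $F$ be a mild solution and $\kappa>0$. Along almost every trajectory, for $0\le s\le\min\{1,t\}$,
\[
\Big|\chi_j\Big(\frac{F(t)}\kappa\Big)-\chi_j\Big(\frac{F(t-s)}\kappa\Big)\Big|^2\le\frac C\kappa\int_{t-s}^t(\sqrt M-\sqrt F)^2\one_{j<F/\kappa<j+1}\,d\tau .
\]
\end{lemma}
\begin{proof}
(1) Otherwise there are polynomials of norm one that tend to zero uniformly on sets of measure $c$. A limit $p\neq0$ would satisfy $|\{|p|\le\eta\}\cap B_r|\ge c$ for all $\eta>0$, which is impossible.

(2) Let $h=\kappa^{-1}(\sqrt M-\sqrt F)^2\one_{j<F/\kappa<j+1}$. Since $M-F=(\sqrt M-\sqrt F)^2+2\sqrt F(\sqrt M-\sqrt F)$, the derivative of $\chi_j(F/\kappa)$ is at most $h+3\sqrt h$ in absolute value. The increment is therefore at most $\min\{1,\int h\}+3(\int h)^{1/2}\le4(\int h)^{1/2}$.
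\end{proof}

It is convenient to measure \eqref{data} by
\[
\cH(F):=\int_{\Omega\times\R^3}wF\ln(1+\av v^6F)\,dvdx .
\]
Separating the cases $F\le\av v^{-11/2}$ and $F>\av v^{-11/2}$, we see that
\begin{equation}\label{equiv}
\cH(F)\lesssim\int_{\Omega\times\R^3}wF\ln(2+|v|+F)\,dvdx\lesssim1+\|F\|_{L^1_2}+\cH(F).
\end{equation}

\begin{lemma}\label{Mbound}
Let $\ell_N(z)=\min\{\ln(1+z),N\}$, where $1\le N\le\infty$. There is an absolute constant $C$ such that, for every $F(v)\ge0$ with $\int wF\,dv<\infty$,
\[
\int wM\,\ell_N(\av v^6M)\,dv\le C\int wF\,\ell_N(\av v^6F)\,dv .
\]
\end{lemma}
\begin{proof}
We may assume $\rho>0$. Put $e_F=\int wF\,dv=\int wM\,dv$. By \eqref{elem} we have $\av v^6M\lesssim fR^6$, and by concavity $\ell_N(Cz)\le C\ell_N(z)$ for $C\ge1$. It therefore suffices to show that, for a small absolute constant $c$, the set $\{\av v^6F\ge cfR^6\}$ carries a fixed fraction of $e_F$.

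Suppose that $T\le R^2/100$. The ball $\{|\xi|\le3\}$ carries mass at least $2\rho/3$, and $\av v\ge R/2$ on it. The part of this ball where $F\le cf$ carries mass at most $\rho/3$ if $c$ is small. The claim follows.

Suppose that $T>R^2/100$, so that $fR^6\lesssim e_FR$. The set $\{\av v\le R/2\}$ carries at most $e_F/4$. The set $\{\av v>R/2,\ \av v^6F\le ce_FR\}$ carries at most $ce_FR\int_{\av v>R/2}\av v^{-4}dv\le e_F/4$ if $c$ is small. The claim follows again.
\end{proof}

\begin{lemma}\label{basic}
Assume \eqref{data}. Every mild solution conserves the quantities \eqref{conserv} and satisfies
\begin{gather}
\cH(F(t))+\cH(M(t))\le Ce^{Ct}\cH(F_0),\label{growth}\\
\sup_{t\ge0}\int_{\Omega\times\R^3}F|\ln F|\,dvdx+\int_0^\infty\!\!\int_\Omega D\,dxdt<\infty .\label{Hthm}
\end{gather}
\end{lemma}
\begin{proof}
Conservation follows from \eqref{cancel} and \eqref{mild}. The function $\Psi_N(z)=\int_0^z\ell_N(\av v^6z')dz'$ is convex in $z$ and depends on $v$ only through $|v|$. It lies between $\frac12z\ell_N(\av v^6z)$ and $z\ell_N(\av v^6z)$. Jensen's inequality in \eqref{mild} and Lemma \ref{Mbound} give
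\begin{equation}\label{gronwall}
\iint w\Psi_N(F(t))\le\cH(F_0)+\int_0^t\!\iint w\Psi_N(M(s))\,ds\le\cH(F_0)+C\int_0^t\!\iint w\Psi_N(F(s))\,ds .
\end{equation}
All terms are finite when $N<\infty$. Gr\"onwall's inequality and the limit $N\to\infty$ yield \eqref{growth}.

Since $z\ln(1/z)\le|v|^2z+e^{-|v|^2}$, the integrals of $F|\ln F|$ and $M|\ln M|$ are locally bounded in time. As $\int M\ln M\,dv=\rho(\ln f-\frac32)$, the same holds for $\rho|\ln f|$, and hence for $(M+F)|\ln M|$. Along trajectories,
\[
\frac d{dt}(F\ln F-F)=(M-F)\ln M-(F-M)\ln\frac FM .
\]
The first term on the right is integrable, and its integral in $v$ vanishes by \eqref{cancel}. The second has a sign. We may therefore integrate, which gives
\[
\iint F\ln F(t)+\int_0^t\!\!\int_\Omega D=\iint F_0\ln F_0 .
\]
Together with the conservation of energy, this proves \eqref{Hthm}.
\end{proof}

\section{Control of the macroscopic fields after a finite time}\label{sec:macro}

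In this section, $F$ is a fixed mild solution with data as in Theorem \ref{main}, and the constants may depend on $F$.

\begin{proposition}\label{macro}
There are $t_0\ge1$ and $K\ge1$ such that the following hold with $g(v)=K\av v^{-6}$.
\begin{enumerate}
\item The set
\[
A:=\{(t,x)\in(t_0,\infty)\times\Omega:\ M(t,x,v)>g(v)\text{ for some }v\}
\]
has finite measure.
\item For almost every $(t,x)\in(t_0,\infty)\times\Omega$, we have $\rho>0$ and
\[
\frac{1+|U|^2}{T}\le C\big(1+D+\ln_+(\rho T)\big).
\]
\end{enumerate}
\end{proposition}

We start from convergence along subsequences. This is the result of Desvillettes \cite{Des}; we include a proof because our boundary is only Lipschitz.

\begin{lemma}\label{subseq}
Every sequence $t_j\to\infty$ has a subsequence along which, for some equilibrium $\mu$,
\[
\|F(t_j)-\mu\|_{L^1}+\int_0^1\|M(t_j-s)-\mu\|_{L^1}ds\to0 .
\]
\end{lemma}
\begin{proof}
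Let $F_j(s)=F(t_j+s)$ and $M_j=\cM(F_j)$ for $s\in I=(-1,0)$. By \eqref{defD}, \eqref{Hthm} and the Cauchy--Schwarz inequality, $M_j-F_j\to0$ in $L^1(I\times\Omega\times\R^3)$. By \eqref{Hthm} and the energy bound, a subsequence of $F_j$ converges weakly in $L^1$ to some $\mu$, and so does $M_j$.

We apply Lemma \ref{GLPS} to a countable dense set of test functions, and use the energy bound to include $\varphi=1$. After a further extraction, the densities converge in $L^1$, and $M_j(s,x,\cdot)\to\mu(s,x,\cdot)$ narrowly for a.e.\ $(s,x)$. An integrable narrow limit of Maxwellians is a Maxwellian or zero, and the convergence then holds in $L^1_v$. Hence $M_j$ and $F_j$ converge strongly to $\mu$. Since
\[
\sup_{s\in I}\|F_j(s)-F(t_j)\circ\Phi_{-s}\|_{L^1}\le\|M_j-F_j\|_{L^1(I\times\Omega\times\R^3)},
\]
the sequence $F(t_j)$ converges in $L^1$ to some $\mu^0$, and $\mu(s)=\mu^0\circ\Phi_{-s}$. It remains to show that $\mu$ is an equilibrium, for then $\mu^0=\mu$.

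The function $\one_{\mu>0}$ does not depend on $v$ and solves the free transport equation in $I\times\Omega$. It is therefore constant. The mass of $\mu$ is positive, so $\ln\mu=\alpha+k\cdot v-\beta|v|^2$ with measurable coefficients depending on $(s,x)$.

These coefficients are locally bounded. Indeed, let $B\subset\Omega$ be a ball. For a.e.\ $s_0\in I$, the coefficients at time $s_0$ are bounded on some set $B'\subset B$ of positive measure. For $x\in B$ and $s\ge s_0+\eta$, where $\eta>0$, the function
\[
\ln\mu(s,x,v)=\ln\mu(s_0,x-(s-s_0)v,v)
\]
is then uniformly bounded for $v\in(x-B')/(s-s_0)$, and Lemma \ref{tools}\,(1) applies.

The equation $(\partial_s+v\cdot\nabla_x)\ln\mu=0$ now gives, in the sense of distributions,
\[
\nabla\beta=0,\qquad\tfrac12(\nabla k+\nabla k^{\top})=(\partial_s\beta)\,\mathrm{Id},\qquad\partial_sk+\nabla\alpha=0,\qquad\partial_s\alpha=0 .
\]
The first two relations imply $\nabla^2k=0$, and the last two imply $\partial_s^2k=0$. So all coefficients are polynomials. As $\mu$ is unchanged at reflections, $k\cdot n=0$ a.e.\ on $\partial\Omega$. Therefore $3|\Omega|\partial_s\beta=\int_\Omega\operatorname{div}k=0$, and both $k(s,\cdot)$ and $\partial_sk$ belong to $\mathcal R_\Omega$. Finally,
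\[
\int_\Omega|\nabla\alpha|^2dx=-\int_\Omega\nabla\alpha\cdot\partial_sk\,dx=0 .
\]
Thus $\mu$ has the form \eqref{equil}.
\end{proof}

To turn this integral information into pointwise information, we follow the backward characteristics and change variables from $v$ to $x-sv$. This device is used to control macroscopic fields after a waiting time in \cite{DHWY} and, for the BGK model, in \cite{BKLY}. A lower bound related to \eqref{background} below is derived on the torus in \cite[Section 7]{Lee}.

\begin{proof}[Proof of Proposition \ref{macro}]
We call $(\alpha,k,\beta)\in\R^4\times(0,\infty)$ the \emph{coefficients} of the Maxwellian $e^{\alpha+k\cdot v-\beta|v|^2}$. By Egorov's theorem and Lemma \ref{tools}\,(1), if Maxwellians converge to a Maxwellian in $L^1_v$, then their coefficients converge. In the same way, $L^1$ convergence of equilibria to an equilibrium implies convergence of the parameters in \eqref{equil}.

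By Lemma \ref{subseq}, the set $\mathcal L$ of $L^1$ limit points of $F(t)$ as $t\to\infty$ is a compact set of equilibria. The coefficients of $\mu(x,\cdot)$, for $\mu\in\mathcal L$ and $x\in\overline\Omega$, thus form a compact set $\mathcal K_0$. Fix a compact neighborhood $\mathcal K$ of $\mathcal K_0$ in $\R^4\times(0,\infty)$. Choose $K$ so that all Maxwellians with coefficients in $\mathcal K$ are bounded by $K\av v^{-6}$. Fix also $c_*,C_*>0$ with $c_*\le\mu(x,v)\le C_*$ for $\mu\in\mathcal L$, $x\in\Omega$ and $|v|\le r_0$.

Let $\eta>0$ be small. The constants denoted by $C$ and $c$ below do not depend on $\eta$. By Lemma \ref{subseq}, there is $t_0\geq 1$ with the following property. For each $t>t_0$, there are $\mu_t\in\mathcal L$ and $\mathcal B_t\subset(0,1)\times\Omega$ with $|\mathcal B_t|\le c_0/32$ such that, for $(s,x')\notin \mathcal B_t$, the coefficients of $M(t-s,x',\cdot)$ are within $\eta$ of those of $\mu_t(x',\cdot)$. With the cones of (G1), define
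\[
\Gamma(t,x)=\{(s,v)\in(\tfrac12,1)\times\mathcal C_x:\ (s,x-sv)\notin \mathcal B_t\}.
\]
The change of variables $x'=x-sv$ has $dv\le8\,dx'$. So $|\Gamma(t,x)|\ge c_0/2-8|\mathcal B_t|\ge c_0/4$ for \emph{every} $x$. These trajectories do not meet the boundary, and $\mu_t(x-sv,v)=\mu_t(x,v)$. Hence
\begin{equation}\label{close}
|\ln M(t-s,x-sv,v)-\ln\mu_t(x,v)|\le C\eta\qquad\text{on }\Gamma(t,x).
\end{equation}

(1) Let $\chi(z)=\chi_0(z/(4C_*))$ and
\[
J(t,x)=\int_{1/2}^1\int_{\mathcal C_x}\big|\chi(M(t,x,v))-\chi(M(t-s,x-sv,v))\big|^2dvds .
\]
We have $|\chi(M)-\chi(F)|\lesssim|\sqrt M-\sqrt F|$. We use this at both ends of the trajectory, and Lemma \ref{tools}\,(2) in between. Since the flow preserves measure,
\begin{equation}\label{Jint}
\int_{t_0}^\infty\!\!\int_\Omega J\,dxdt\lesssim\int_0^\infty\!\!\int_\Omega D\,dxdt<\infty .
\end{equation}
Suppose that $J(t,x)\le c_0\eta^2/8$. Then the integrand is at most $\eta^2$ on a subset of $\Gamma(t,x)$ of measure at least $c_0/8$. By \eqref{close}, for $\eta$ small,
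\[
|\ln M(t,x,v)-\ln\mu_t(x,v)|\le C\eta
\]
on a set of velocities in $B_{r_0}$ of measure at least $c_0/4$. By Lemma \ref{tools}\,(1), the coefficients of $M(t,x,\cdot)$ are within $C\eta$ of $\mathcal K_0$. We fix $\eta$ so small that they lie in $\mathcal K$. Then $A\subset\{J>c_0\eta^2/8\}$, and \eqref{Jint} gives $|A|<\infty$.

(2) The velocities $v$ for which the $s$-section of $\Gamma(t,x)$ has length at least $1/8$ form a set of measure at least $c_0/4$. By \eqref{mild} and \eqref{close}, we have $F(t,x,v)\ge c$ on this set. In particular $\rho>0$. After removing a ball of volume $c_0/8$ around $U$, we obtain
\begin{equation}\label{background}
F(t,x,v)\ge c,\qquad|v-U|^2\ge c(1+|U|^2)
\end{equation}
on a subset of $B_{r_0}$ of measure at least $c_0/8$. Let $X=(1+|U|^2)/T$. Since $f\le\rho T\,X^{5/2}$, on this subset we have
\[
\ln M\le\ln_+(\rho T)+\tfrac52\ln X-\tfrac c2X .
\]
If $X\ge C(1+\ln_+(\rho T))$ with $C$ large, it follows that $M\le F/2$ and $\ln(F/M)\ge cX/4$ there. Then $D\gtrsim X$ by the definition of $D$. This proves (2).
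\end{proof}

\section{Production of the energy-weighted entropy}\label{sec:entropy}

In this section, $(t,x)$ is fixed. So $F\ge0$ is any nonzero function of $v$ with $\int wF\,dv<\infty$. For $g=K\av v^{-6}$ with $K\ge1$, we estimate
\[
P(F):=\int_{\R^3}w\,(M-F)\ln_+\frac Fg\,dv\in[-\infty,\infty).
\]

\begin{definition}\label{spread}
Let $0<\delta<1$. We say that $F$ is \emph{$\delta$-spread} if
\[
\big|\{v:\ |v-U|\le\sqrt T/\delta,\ \ F(v)\ge\delta f\}\big|\ge\delta T^{3/2}.
\]
\end{definition}

\begin{proposition}\label{production}
There are $\delta\in(0,1)$ and $c_1,C_2>0$, depending only on $K$, such that
\[
P(F)+\rho T+c_1\int w(\sqrt M-\sqrt F)^2dv\le C_2+C_2\,\rho T\,\one_{F\text{ is }\delta\text{-spread}} .
\]
\end{proposition}

The proposition is a consequence of the next lemma.

\begin{lemma}\label{pointwise}
There are absolute constants $c_1>0$ and $\Lambda_0>1$, and a constant $C_1=C_1(K)$, such that for all $\Lambda\ge\Lambda_0$,
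\[
P(F)\le C_1(1+\rho T)-c_1\int w(\sqrt M-\sqrt F)^2dv-c_1\ln\Lambda\int_{E_\Lambda}wF\,dv,
\]
where $E_\Lambda=\{v:\av\xi^6F\ge\Lambda f\}$.
\end{lemma}
\begin{proof}
Put
\[
z=\frac Ff,\qquad m=\frac Mf=e^{-|\xi|^2/2},\qquad b=\frac gf,\qquad\psi(v)=3w\ln\frac w{R^2},
\]
and let $\psi_1$ be the first order Taylor polynomial of $\psi$ at $U$. The functions $w\ln_+(F/g)$ and $w\ln(z\vee b)+\psi$ differ by a constant multiple of $w$. By \eqref{cancel}, we may add any linear combination of $1,v,|v|^2$ to the test function. Hence $P(F)=f\int I\,dv$, where
\[
I=(m-z)\Big[w\ln(z\vee b)+\tfrac12R^2|\xi|^2+\psi-\psi_1\Big].
\]
We introduce the error
\[
\cE=zT\av\xi^2+T\av\xi^{-4}+wb .
\]
By \eqref{elem}, $f\int\cE\,dv\lesssim\rho T+K$. It therefore suffices to prove the pointwise inequality
\begin{equation}\label{claim}
I\le C\cE-c_1w(\sqrt m-\sqrt z)^2-c_1(\ln\Lambda)\,wz\one_{E_\Lambda}.
\end{equation}
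Let $\mathcal V=\{|v-U|\le R/10\}$ if $T\le R^2/100$, and $\mathcal V=\emptyset$ otherwise.

\medskip\noindent(Estimate outside $\mathcal V$.)
Here $R^2\le100\,T\av\xi^2$, so $w\lesssim T\av\xi^2$. Also $|\psi(U)|\le3T$ and $|\nabla\psi(U)|\lesssim R$, so $|\psi_1|\lesssim T\av\xi^2$. Using $\ln(z\vee b)\le z+b$ and $\psi\le3w\ln\av\xi^2$, we see that the part of $I$ carrying the factor $m$ is at most $C\cE$.

For the part carrying the factor $-z$, let $s=1\vee(w/R^2)$. Then $\psi\ge3w\ln s-3R^2$ and $R^2\ge w/s$. Moreover,
\[
3\ln\av\xi^2\le3\ln s+3\ln\Big(1+\frac{|\xi|^2}s\Big)\le3\ln s+\frac{|\xi|^2}{2s}+C .
\]
Consequently $\frac12R^2|\xi|^2+\psi-\psi_1\ge w\ln\av\xi^6-CT\av\xi^2$, and
\[
I\le C\cE-wz\ln(z\av\xi^6)\le C\cE+w\av\xi^{-6}-wz\ln_+(z\av\xi^6).
\]
Both $w\av\xi^{-6}$ and $w(\sqrt m-\sqrt z)^2$ are at most $C\cE$ in this region. This proves \eqref{claim} outside $\mathcal V$.

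\medskip\noindent(Estimate on $\mathcal V$.)
Here $(\sqrt{0.99}-0.1)R\le\av v\le1.1R$, so $|R^2/w-1|\le\frac14$. The Hessian of $\psi$ is bounded on $\mathcal V$, which gives $|\psi-\psi_1|\lesssim T|\xi|^2$. Thus
\begin{equation}\label{onV}
I\le C\cE+w(m-z)\Big[\ln\frac{z\vee b}m+\theta\Big],\qquad\theta:=\Big(\frac{R^2}w-1\Big)\frac{|\xi|^2}2 .
\end{equation}
We have $|\theta|\le|\xi|^2/8$ and $|R^2-w|\lesssim R\sqrt T\av\xi$. Therefore
\begin{equation}\label{theta}
wm\,\theta^2e^{2|\theta|}\lesssim T\av\xi^6e^{-|\xi|^2/4}\lesssim\cE .
\end{equation}
We distinguish three cases. Choose $\Lambda_0\ge4$ so large that $z/m\ge\sqrt\Lambda$ on $E_\Lambda$ for all $\Lambda\ge\Lambda_0$. Then only the first case meets $E_\Lambda$.

\emph{Case 1: $z\ge m/4$.} Replacing $z\vee b$ by $z$ in \eqref{onV} costs at most $wm\ln_+(b/z)\le4wb$. For $u>0$, we have
\[
(1-u)\big(\tfrac12\ln u+\theta\big)\le2\theta^2e^{2|\theta|}.
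\]
Indeed, the left side is positive only if $\ln u$ lies between $0$ and $-2\theta$, and then $|1-u|\le2|\theta|e^{2|\theta|}$ and $|\frac12\ln u+\theta|\le|\theta|$. Taking $u=z/m$ and using \eqref{theta}, we get
\[
I\le C\cE-\tfrac12w(z-m)\ln\frac zm .
\]
Now $(z-m)\ln(z/m)$ is at least $4(\sqrt m-\sqrt z)^2$, and it is at least $\frac14z\ln\Lambda$ on $E_\Lambda$. So \eqref{claim} holds.

\emph{Case 2: $z<m/4\le b$.} The last term in \eqref{onV} is at most $w(b+m+m\theta^2)\lesssim\cE$. Also $w(\sqrt m-\sqrt z)^2\le4wb$. So \eqref{claim} holds.

\emph{Case 3: $z\vee b<m/4$.} The bracket in \eqref{onV} is at most $\theta-\ln4\le\theta^2-1$. Since $m\geq m-z\ge(\sqrt m-\sqrt z)^2$, inequality \eqref{claim} follows from \eqref{theta}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{production}]
Fix $\Lambda\ge\Lambda_0$ with $c_1\ln\Lambda\ge2(C_1+1)$, and let $C_2=C_1+1$. If $F$ is $\delta$-spread, Lemma \ref{pointwise} gives the result.

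Otherwise, the set $\{|\xi|\le1/\delta,\ F\ge\delta f\}$ has $d\xi$-measure less than $\delta$. Outside $E_\Lambda$ we have $F<\Lambda f\av\xi^{-6}$. By \eqref{elem},
\[
\int_{E_\Lambda^c}wF\,dv\le\rho R^2\Big[\int\av\xi^2\min\{\delta,\Lambda\av\xi^{-6}\}\,d\xi+\Lambda\delta+\Lambda\int_{|\xi|>1/\delta}\av\xi^{-4}d\xi\Big].
\]
The bracket tends to zero with $\delta$. We fix $\delta$ so that it is at most $\frac12$. Then $\int_{E_\Lambda}wF\,dv\ge\frac12\rho R^2\ge\frac12\rho T$, and the last term in Lemma \ref{pointwise} is at most $-(C_1+1)\rho T$.
\end{proof}

\section{Dispersive estimate in a Lipschitz domain}\label{sec:disp}

We now bound the thermal energy of the points at which $F$ is spread. In this section, the constants depend only on $\Omega$, on $\delta$, and on the energy $E_0=\int|v|^2F_0\,dvdx$.

\begin{proposition}\label{dispersion}
Let $F$ be a mild solution and $0<\delta<1$. There is $C_3=C_3(\Omega,\delta,E_0)$ with the following property. Let $y_0\ge1$, $\lambda\ge1$ and $0\le t_0<t_1$, and set
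\[
\mathcal S=\{(t,x)\in(t_0,t_1)\times\Omega:\ \rho T\ge C_3y_0,\ \ F(t,x,\cdot)\text{ is }\delta\text{-spread}\}.
\]
Then
\begin{align*}
\int_{\mathcal S}\rho T\,dxdt\le{}&C_3\int_{t_0}^{t_1}\!\!\int_\Omega\int_{|v|^5F\ge y_0}\Big[|v|^{4/7}F^{5/7}+\Big(\lambda+\frac{|v|^2}\lambda\Big)(\sqrt M-\sqrt F)^2\Big]dvdxdt\\
&+C_3\lambda\|F_0\|_{L^1_2}.
\end{align*}
\end{proposition}

The proof rests on two linear lemmas. The first says that averaging over the speed gains half a derivative along billiard trajectories. It is the argument of \cite{GLPS}, with the spectral theorem in place of the Fourier transform in $x$.

\begin{lemma}\label{speed}
Let $V>0$, and let $G,Q\in L^2(\R\times\Sigma\times(1,2))$ satisfy
\[
\frac d{dt}G(t,\Phi_{Vat}\zeta,a)=Q(t,\Phi_{Vat}\zeta,a)\qquad\text{for a.e. }(\zeta,a)\in\Sigma\times(1,2).
\]
Then $\sigma=\int_1^2G\,da$ satisfies
\[
\int_\R\|S_s\sigma(t)-\sigma(t)\|_{L^2(\Sigma)}^2dt\le C\frac{|s|}V\|G\|_{L^2}\|Q\|_{L^2},\qquad s\in\R .
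\]
\end{lemma}
\begin{proof}
By the spectral theorem, there is a unitary map from $L^2(\Sigma)$ onto some $L^2$ space which turns $S_s$ into multiplication by $e^{is\eta}$, where $\eta$ is a real function. We apply this map and the Fourier transform in $t$, and obtain $i(\tau+Va\eta)\widehat G=\widehat Q$. Let $\kappa>0$. We split the integral in $a$ according to whether $|\tau+Va\eta|\le\kappa$, and apply the Cauchy--Schwarz inequality to each part:
\[
V|\eta|\,|\widehat\sigma|^2\lesssim\kappa\int_1^2|\widehat G|^2da+\frac1\kappa\int_1^2|\widehat Q|^2da .
\]
Since $|e^{is\eta}-1|^2\le2|s\eta|$, the lemma follows by integrating and optimizing in $\kappa$.
\end{proof}

The second lemma says that a function which is regular along trajectories can occupy many directions only at few points.

\begin{lemma}\label{directions}
Let $h:\Sigma\to[0,1]$ satisfy $\|S_sh-h\|_{L^1}\le\kappa|s|$ for all $s$. Then, for every $\vartheta>0$,
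\[
\Big|\big\{x\in\Omega:\ |\{\omega:h(x,\omega)=1\}|\ge\vartheta\big\}\Big|\le C\vartheta^{-5/2}\big(\|h\|_{L^1}+\kappa\big)^{3/2}.
\]
\end{lemma}
\begin{proof}
Let $\mathbb A(x)=\int_{\Sp}h\,\omega\otimes\omega\,d\omega$, extended by zero outside $\Omega$. Take $b\in C_c^1(\R^3;\R^3)$ with $|b|\le1$, and put $b_\pm=b_0\pm b$ with $b_0$ from (G2). Then $b_\pm\cdot n\ge0$. Hence $\varphi_\pm=b_\pm(x)\cdot\omega$ jumps by $-2|\omega\cdot n|\,b_\pm\cdot n\le0$ at each reflection, and
\[
S_s\varphi_\pm-\varphi_\pm\le\int_0^sS_{s'}(\nabla b_\pm:\omega\otimes\omega)\,ds',\qquad s>0 .
\]
On the other hand,
\[
\int_\Sigma h\,(S_s\varphi_\pm-\varphi_\pm)=\int_\Sigma(S_{-s}h-h)\varphi_\pm\ge-C\kappa s .
\]
Dividing by $s$ and letting $s\to0$, we get $\int\mathbb A:\nabla b_\pm\,dx\ge-C\kappa$. Thus $|\int\mathbb A:\nabla b\,dx|\lesssim\|h\|_{L^1}+\kappa$, and Lemma \ref{Serre} gives
\begin{equation}\label{det}
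\int_\Omega(\det\mathbb A)^{1/2}dx\lesssim(\|h\|_{L^1}+\kappa)^{3/2}.
\end{equation}

Suppose that $h(x,\cdot)=1$ on a set $\Theta$ of measure $\vartheta$. Let $l_1\ge l_2\ge l_3$ be the eigenvalues of the matrix $\int_\Theta\omega\otimes\omega\,d\omega\le\mathbb A(x)$, and use its eigenvectors as coordinate axes. Its trace is $\vartheta$, so $l_1\ge\vartheta/3$. By Chebyshev's inequality, at least half of $\Theta$ lies in
\[
\{\omega\in\Sp:\ \omega_2^2\le4l_2/\vartheta,\ \ \omega_3^2\le4l_3/\vartheta\}.
\]
This set has measure at most $C\sqrt{l_2l_3}/\vartheta$. So $l_2l_3\gtrsim\vartheta^4$ and $\det\mathbb A(x)\gtrsim\vartheta^5$. The lemma now follows from \eqref{det}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dispersion}]
\emph{Step 1. Decomposition by speed and level.}
Let $V\in2^{\mathbb Z}$ and $y\in\{y_0,2y_0,4y_0,\dots\}$. We write $v=Va\omega$ with $a\in(1,2)$ and $\omega\in\Sp$, and use the measure $dxd\omega da$. Note that $dv=V^3a^2d\omega da$. For $t\in[t_0,t_1]$, define
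\[
G=\chi_1\Big(\frac{V^5F}y\Big),\qquad H=\frac{V^5}y(\sqrt M-\sqrt F)^2\one_{y<V^5F<2y}.
\]
We extend $G$ to all times by letting it decrease linearly to zero along each trajectory, forward on $[t_1,t_1+1]$ and backward on $[t_0-1,t_0]$. On these two intervals we set $H=\one_{G>0}$. At all other times, $G=H=0$. By Lemma \ref{tools}\,(2), along almost every trajectory,
\begin{equation}\label{increment}
|G(t)-G(t-s)|^2\lesssim\int_{t-s}^tH\,d\tau,\qquad t\in\R,\quad0\le s\le1 .
\end{equation}
Let
\[
\nu(t)=|\{G(t)>0\}|,\qquad N=\int_\R\nu\,dt,\qquad\Delta=\int_\R\!\int H\,dxd\omega da\,dt .
\]
Where $G>0$ and $t\in[t_0,t_1]$, we have $y<V^5F$. Summing geometric series in $y$, we find for such $t$
\[
\sum_{V,y}y\,\nu(t)\le2E_0,\qquad\sum_{V,y}y(1+V^{-2})\nu(t)\le2\|F_0\|_{L^1_2}.
\]
In particular, $\nu(t)\lesssim1/y$ for all $t\in\R$. The second inequality controls the contribution of the two added time intervals. Summing in the same way, and noting that the sets $\{y<V^5F<2y\}$ are disjoint for different $y$, we obtain
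\begin{align}\label{sums}
\begin{split}
&\sum_{V,y}\Big[y^{5/7}N+y\Big(\frac\lambda{V^2}+\frac1\lambda\Big)\Delta\Big]\\
&\quad\lesssim\int_{t_0}^{t_1}\!\!\int_\Omega\int_{|v|^5F\ge y_0}\Big[|v|^{4/7}F^{5/7}+\Big(\lambda+\frac{|v|^2}\lambda\Big)(\sqrt M-\sqrt F)^2\Big]dvdxdt+\lambda\|F_0\|_{L^1_2}.
\end{split}
\end{align}

\emph{Step 2. Classification of the points of $\mathcal S$.}
Let $(t,x)\in\mathcal S$, let $\Gamma_0$ be the set in Definition \ref{spread}, and put $W=(|U|^2+T)^{1/2}$. On $\Gamma_0$ we have $|v|\le2W/\delta$. If $\Gamma_0$ meets the ball $\{|v|\le cW\}$ with $c\le\frac12$, then $W\le4\sqrt T/\delta$. So for $c=c(\delta)$ small, this ball contains at most half of $\Gamma_0$. Hence there is a dyadic $V\approx W$ such that $\Gamma_0\cap\{V<|v|<2V\}$ has measure $\gtrsim T^{3/2}$; we take the smallest such $V$.

Let $\varepsilon\in\{1,\frac12,\frac14,\dots\}$ satisfy $\varepsilon\le\sqrt T/W<2\varepsilon$. Let $y$ be the largest element of $y_02^{\mathbb Z}$ with $2y\le\delta fV^5$. Then
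\begin{equation}\label{rhoT}
y\varepsilon^5\approx fT^{5/2}\approx\rho T .
\end{equation}
In particular, $y\ge y_0$ if $C_3$ is large. For the function $G$ associated with $(V,y)$, we have
\begin{equation}\label{Gamma}
G(t,x,\cdot,\cdot)=1\text{ on a set }\Gamma\subset\Sp\times(1,2)\text{ with }|\Gamma|\gtrsim\varepsilon^3\text{ and }\operatorname{diam}\Gamma\lesssim\varepsilon .
\end{equation}

From now on we fix $(V,y)$, and let $\mathcal S_\varepsilon$ be the set of points of $\mathcal S$ that are assigned to $(V,y,\varepsilon)$. By \eqref{sums} and \eqref{rhoT}, it suffices to prove
\begin{equation}\label{goal}
\sum_\varepsilon\varepsilon^5|\mathcal S_\varepsilon|\lesssim y^{-2/7}N+\Big(\frac\lambda{V^2}+\frac1\lambda\Big)\Delta .
\end{equation}
We may assume $N>0$. Then $\Delta>0$ by \eqref{increment}, since $G$ has compact support in time. Set
\[
\gamma=\Big(\frac{\lambda\Delta}{V^2N}\Big)^{1/2},\qquad\varepsilon_*=y^{-1/7}\vee\gamma .
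\]
By \eqref{Gamma}, we have $\varepsilon^3|\mathcal S_\varepsilon|\lesssim N$. The terms of \eqref{goal} with $\varepsilon\le\varepsilon_*$ therefore add up to at most
\[
C\varepsilon_*^2N\le C\big(y^{-2/7}N+\lambda V^{-2}\Delta\big).
\]
It remains to treat $\varepsilon>\varepsilon_*$.

\emph{Step 3. Regularity along trajectories.}
Define
\[
\widetilde G(t,\zeta,a)=\lambda\int_0^{1/\lambda}G(t-s,\Phi_{-Vas}\zeta,a)\,ds,\qquad\sigma=\int_1^2\widetilde G\,da .
\]
Along a trajectory, the derivative of $\widetilde G$ is $Q=\lambda(G(t)-G(t-1/\lambda))$. From \eqref{increment} and $0\le G\le1$, we get
\begin{equation}\label{Gtilde}
\|G-\widetilde G\|_{L^2}^2\lesssim\frac\Delta\lambda,\qquad\|Q\|_{L^2}^2\lesssim\lambda\Delta,\qquad\|\widetilde G\|_{L^2}^2\le N,
\end{equation}
as well as
\begin{equation}\label{sigma1}
\sup_t\|\sigma(t)\|_{L^1}\lesssim\frac1y,\qquad\int_\R\|\sigma(t)\|_{L^1}dt\le N .
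\end{equation}
Lemma \ref{speed} gives $\int_\R\|S_s\sigma-\sigma\|^2_{L^2}dt\lesssim|s|\gamma N$. For $r>0$, let
\[
\sigma_r=\frac1r\int_0^rS_s\sigma\,ds,\qquad q(t)=\frac1r\|S_r\sigma(t)-\sigma(t)\|_{L^2}.
\]
Since $\frac d{ds}S_s\sigma_r=r^{-1}S_s(S_r\sigma-\sigma)$, we obtain
\begin{equation}\label{sigma2}
\|S_s\sigma_r(t)-\sigma_r(t)\|_{L^2}\le|s|q(t),\qquad\int_\R q^2dt\lesssim\frac{\gamma N}r,\qquad\int_\R\|\sigma-\sigma_r\|_{L^2}^2dt\lesssim r\gamma N .
\end{equation}

\emph{Step 4. Measure of $\mathcal S_\varepsilon$.}
We split $\mathcal S_\varepsilon$ into three parts. The first part consists of the points where $\int_\Gamma|G-\widetilde G|^2d\omega da\ge|\Gamma|/8$. By \eqref{Gamma} and \eqref{Gtilde}, its measure is at most $C\Delta/(\lambda\varepsilon^3)$.

At any other point, $\widetilde G\ge\frac12$ on at least half of $\Gamma$. The set $\Gamma$ lies in the product of a spherical cap of area $\lesssim\varepsilon^2$ and an interval of length $\lesssim\varepsilon$. By Fubini's theorem, there is a constant $c_2>0$ such that $\sigma(t,x,\cdot)\ge3c_2\varepsilon$ on a set of directions of measure at least $2c_2\varepsilon^2$. The second part consists of the points where $|\sigma-\sigma_r|\ge c_2\varepsilon$ on a set of directions of measure at least $c_2\varepsilon^2$. By \eqref{sigma2}, its measure is at most $Cr\gamma N/\varepsilon^4$.

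At the points of the third part, the function
\[
h=\chi_1\Big(\frac{\sigma_r}{c_2\varepsilon}\Big)
\]
equals one on a set of directions of measure at least $c_2\varepsilon^2$. Let $p(t)=|\{h(t)>0\}|$. By Chebyshev's inequality and \eqref{sigma1},
\begin{equation}\label{pbound}
\sup_tp(t)\lesssim\frac1{y\varepsilon},\qquad\int_\R p\,dt\lesssim\frac N\varepsilon .
\end{equation}
We have $\|h(t)\|_{L^1}\le p(t)$. The function $S_sh-h$ vanishes outside a set of measure $2p(t)$. Hence, by the Cauchy--Schwarz inequality and \eqref{sigma2},
\[
\|S_sh(t)-h(t)\|_{L^1}\lesssim|s|\,\varepsilon^{-1}p(t)^{1/2}q(t).
\]
We apply Lemma \ref{directions} at each time, with $\vartheta=c_2\varepsilon^2$. It bounds the measure of the third part by
\[
C\varepsilon^{-5}\int_\R\big(p^{3/2}+\varepsilon^{-3/2}p^{3/4}q^{3/2}\big)dt .
\]
By H\"older's inequality, $\int p^{3/4}q^{3/2}\le(\int p^3)^{1/4}(\int q^2)^{3/4}$. Adding the three parts and using \eqref{sigma2} and \eqref{pbound}, we arrive at
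\[
\varepsilon^5|\mathcal S_\varepsilon|\lesssim\frac{\varepsilon^2\Delta}\lambda+N\Big[\varepsilon r\gamma+y^{-1/2}\varepsilon^{-3/2}+y^{-1/2}\varepsilon^{-9/4}\Big(\frac\gamma r\Big)^{3/4}\Big].
\]
This holds for every $r>0$. The choice $r=y^{-2/7}\varepsilon^{-13/7}\gamma^{-1/7}$ gives
\[
\varepsilon^5|\mathcal S_\varepsilon|\lesssim\frac{\varepsilon^2\Delta}\lambda+y^{-2/7}N\Big[\Big(\frac{y^{-1/7}}\varepsilon\Big)^{3/2}+\Big(\frac\gamma\varepsilon\Big)^{6/7}\Big].
\]
The sum over dyadic $\varepsilon\in(\varepsilon_*,1]$ is at most $C(\Delta/\lambda+y^{-2/7}N)$. This proves \eqref{goal}.
\end{proof}

\section{Uniform estimate and convergence to equilibrium}\label{sec:proof}

Let $F$ be a mild solution with data as in Theorem \ref{main}. We fix $t_0$, $K$, $g$ and $A$ by Proposition \ref{macro}, then $\delta$ and $C_2$ by Proposition \ref{production}, and then $C_3$ by Proposition \ref{dispersion}.

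\subsection{Uniform bound on the weighted entropy}
Define
\[
L(t)=\int_{\Omega\times\R^3}w\,\Upsilon(F(t))\,dvdx,\qquad\Upsilon(z)=\int_0^z\ln_+\frac{z'}{g(v)}\,dz'\ge0 .
\]

\begin{proposition}\label{uniform}
We have $\sup_{t\ge t_0}L(t)<\infty$.
\end{proposition}
\begin{proof}
By \eqref{growth}, $L$ is locally bounded. Since $w$ and $g$ depend only on $|v|$, the derivative of $w\Upsilon(F)$ along trajectories is $w(M-F)\ln_+(F/g)$. By convexity, this is at most $w\Upsilon(M)$, which is integrable on bounded time intervals by \eqref{growth}. Hence, for $t_1>t_0$,
\[
L(t_1)=L(t_0)+\int_{t_0}^{t_1}\!\!\int_\Omega P(F)\,dxdt .
\]
Let $A_1=A\cap\{t<t_1\}$, and let $A_1^c$ be its complement in $(t_0,t_1)\times\Omega$. Put
\[
Y=\int_{A_1}\Big(\rho T+\int w(\sqrt M-\sqrt F)^2dv\Big)dxdt+\int_{A_1^c}\int_{F\ge2g}wF\,dvdxdt .
\]
This quantity is finite by the conservation of mass and energy. On $A_1^c$ we have $M\le g$, and so $P(F)\le-\frac{\ln2}2\int_{F\ge2g}wF\,dv$. On $A_1$ we use Proposition \ref{production}. Let $y_0\ge2K$ and $\lambda\ge1$, and let $\mathcal S$ be as in Proposition \ref{dispersion}. We obtain
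\begin{equation}\label{energy1}
L(t_1)+cY\le L(t_0)+C_2(1+C_3y_0)|A|+C_2\int_{\mathcal S}\rho T\,dxdt .
\end{equation}

We now estimate the right-hand side of Proposition \ref{dispersion}. The condition $|v|^5F\ge y_0$ implies
\begin{equation}\label{level}
F\ge2g\qquad\text{and}\qquad|v|^{4/7}F^{5/7}\le y_0^{-2/7}|v|^2F .
\end{equation}
On $A_1^c$, it also implies $(\sqrt M-\sqrt F)^2\le F$. Therefore
\begin{equation}\label{hell}
\int_{t_0}^{t_1}\!\!\int_\Omega\int_{|v|^5F\ge y_0}\Big(\lambda+\frac{|v|^2}\lambda\Big)(\sqrt M-\sqrt F)^2\le\lambda\int_0^\infty\!\!\int_\Omega D+\frac Y\lambda .
\end{equation}

Next, we consider the integral of $|v|^{4/7}F^{5/7}$ over the same region. By \eqref{level}, the contribution of $A_1^c$ is at most $y_0^{-2/7}Y$. At a point of $A_1$, the velocities with $|v|\le2|v-U|$ contribute at most $12y_0^{-2/7}\rho T$, again by \eqref{level}. The remaining velocities satisfy $|v|\le2|U|$. By H\"older's inequality and \eqref{elem}, they contribute at most
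\[
C|U|^{4/7}\Big(\int\av\xi^2F\,dv\Big)^{5/7}\Big(\int\av\xi^{-5}dv\Big)^{2/7}\le C(\rho T)^{5/7}\Big(\frac{|U|^2}T\Big)^{2/7}.
\]
By Proposition \ref{macro}\,(2) and Young's inequality, this is at most $\eta\rho T+C_\eta(1+D)$ for any $\eta>0$. Thus
\begin{equation}\label{Z}
\int_{t_0}^{t_1}\!\!\int_\Omega\int_{|v|^5F\ge y_0}|v|^{4/7}F^{5/7}\le\big(13y_0^{-2/7}+\eta\big)Y+C_\eta\Big(|A|+\int_0^\infty\!\!\int_\Omega D\Big).
\end{equation}

Recall that $|A|$ and $\int_0^\infty\!\int_\Omega D$ are finite. Combining \eqref{energy1}, \eqref{hell} and \eqref{Z} with Proposition \ref{dispersion}, we get
\[
L(t_1)+cY\le C_2C_3\big(13y_0^{-2/7}+\eta+\lambda^{-1}\big)Y+C(y_0,\eta,\lambda).
\]
None of the constants depends on $t_1$, and $c$, $C_2$, $C_3$ do not depend on $y_0$, $\eta$, $\lambda$. We take $y_0$ and $\lambda$ large and $\eta$ small, and absorb $Y$ into the left-hand side.
\end{proof}

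\subsection{Proof of main theorem}
\begin{proof}[Proof of Theorem \ref{main}]
Existence is proved in Appendix \ref{sec:exist}. Let $F$ be any mild solution. We have
\[
F\ln(1+\av v^6F)\le\Upsilon(F)+\big(1+\ln(1+K)\big)F .
\]
So $\cH(F(t))$ is bounded for $t\ge t_0$ by Proposition \ref{uniform}, and for $t\le t_0$ by \eqref{growth}. Part (1) follows from \eqref{equiv}. In particular,
\begin{equation}\label{tight}
\sup_{t\ge0}\int_\Omega\int_{|v|\ge r}wF(t)\,dvdx\le\frac C{\ln(2+r)},\qquad r>0 .
\end{equation}

Let $t_j\to\infty$. By Lemma \ref{subseq}, a subsequence of $F(t_j)$ converges in $L^1$ to an equilibrium $\mu$. By \eqref{tight}, the convergence holds in $L^1_2$. So $\mu$ has the same conserved quantities as $F_0$.

If $\mu_1$ and $\mu_2$ are two equilibria with this property, then $\ln(\mu_1/\mu_2)$ is a linear combination of the functions in \eqref{conserv}. Hence
\[
\int_{\Omega\times\R^3}(\mu_1-\mu_2)\ln\frac{\mu_1}{\mu_2}\,dvdx=0,
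\]
which forces $\mu_1=\mu_2$. The limit is therefore independent of the subsequence, and part (2) follows.
\end{proof}

\appendix
\section{Existence of mild solutions}\label{sec:exist}

We use the compactness method of Perthame \cite{Perthame} with a delayed relaxation term. For $j\ge1$, let $F_j(t)=F_0$ for $t\le0$. On successive intervals of length $1/j$, define
\begin{equation}\label{delay}
F_j(t)=e^{-t}F_0\circ\Phi_{-t}+\int_0^te^{-(t-s)}\cM(F_j)(s-1/j)\circ\Phi_{s-t}\,ds .
\end{equation}
By induction, $F_j(t)$ is non-negative and has the mass and energy of $F_0$. The argument leading to \eqref{gronwall}, with the supremum over earlier times on the right, gives \eqref{growth} for $F_j$ uniformly in $j$. By \eqref{equiv}, the sequences $wF_j$ and $w\cM(F_j)$ are then uniformly integrable and tight on $(-1,\tau)\times\Omega\times\R^3$, for every $\tau>0$.

We extract a subsequence such that $wF_j\rightharpoonup wF$ weakly in $L^1$ on each of these sets. By Lemma \ref{GLPS} and tightness, we may also assume that the moments $\int(1,v,|v|^2)F_j\,dv$ converge to those of $F$, in $L^1$ and almost everywhere.

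Where the limit density is positive, the limit temperature is positive as well, because $F$ is a function. There, $w\cM(F_j)\to w\cM(F)$ in $L^1_v$. Where the limit density vanishes, $\int w\cM(F_j)\,dv=\int wF_j\,dv\to0$. By uniform integrability,
\[
\cM(F_j)\to\cM(F)\qquad\text{in }L^1((-1,\tau);L^1_2).
\]
Time translations are continuous in this space, so the same convergence holds for $\cM(F_j)(\cdot-1/j)$ on $(0,\tau)$. Composition with $\Phi_t$ is a strongly continuous group of isometries of $L^1_2$. Hence the right-hand side of \eqref{delay} converges in $C([0,\tau];L^1_2)$, and $F$ satisfies \eqref{mild}. \qed

\begin{thebibliography}{99}

\bibitem{AN}
Leif Arkeryd and Anne Nouri, \emph{Boltzmann asymptotics with diffuse reflection boundary conditions}, Monatsh. Math. \textbf{123} (1997), 285--298.

\bibitem{BKLY}
Gi-Chan Bae, Gyounghun Ko, Donghyun Lee, and Seok-Bae Yun, \emph{Large amplitude problem of BGK model: Relaxation to quadratic nonlinearity}, arXiv:2301.09857 (2023).

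\bibitem{BGK}
P.~L. Bhatnagar, E.~P. Gross, and M.~Krook, \emph{A model for collision processes in gases. I. Small amplitude processes in charged and neutral one-component systems}, Phys. Rev. \textbf{94} (1954), 511--525.

\bibitem{BC}
Roberta Bosi and Maria~J. C\'aceres, \emph{The BGK model with external confining potential: existence, long-time behaviour and time-periodic Maxwellian equilibria}, J. Stat. Phys. \textbf{136} (2009), 297--330.

\bibitem{CKP}
Hongxu Chen, Christian Klingenberg, and Marlies Pirner, \emph{BGK model for rarefied gas in a bounded domain}, Math. Z. \textbf{312} (2026), Paper No. 61.

\bibitem{CS}
Young-Pil Choi and Sihyun Song, \emph{Global large-data solutions for the BGK equation with physical collision frequency in a slab}, arXiv:2610.08658 (2026).

\bibitem{Des}
Laurent Desvillettes, \emph{Convergence to equilibrium in large time for Boltzmann and B.G.K. equations}, Arch. Rational Mech. Anal. \textbf{110} (1990), 73--91.

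\bibitem{DV}
Laurent Desvillettes and C\'edric Villani, \emph{On the trend to global equilibrium for spatially inhomogeneous kinetic systems: the Boltzmann equation}, Invent. Math. \textbf{159} (2005), 245--316.

\bibitem{DHWY}
Renjun Duan, Feimin Huang, Yong Wang, and Tong Yang, \emph{Global well-posedness of the Boltzmann equation with large amplitude initial data}, Arch. Ration. Mech. Anal. \textbf{225} (2017), 375--424.

\bibitem{DKL}
Renjun Duan, Gyounghun Ko, and Donghyun Lee, \emph{The Boltzmann equation with large-amplitude initial data and specular reflection boundary condition}, arXiv:2011.01503 (2020).

\bibitem{GLPS}
Fran\c{c}ois Golse, Pierre-Louis Lions, Beno\^{\i}t Perthame, and R\'emi Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. \textbf{76} (1988), 110--125.

\bibitem{Guo}
Yan Guo, \emph{Decay and continuity of the Boltzmann equation in bounded domains}, Arch. Ration. Mech. Anal. \textbf{197} (2010), 713--809.

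\bibitem{KL}
Chanwoo Kim and Donghyun Lee, \emph{The Boltzmann equation with specular boundary condition in convex domains}, Comm. Pure Appl. Math. \textbf{71} (2018), 411--504.

\bibitem{Lee}
Donghyun Lee, \emph{Constructive trend to equilibrium for low-regularity Boltzmann and BGK equations}, arXiv:2611.23902 (2026).

\bibitem{Perthame}
Beno\^{\i}t Perthame, \emph{Global existence to the BGK model of Boltzmann equation}, J. Differential Equations \textbf{82} (1989), 191--205.

\bibitem{PP}
Beno\^{\i}t Perthame and Mario Pulvirenti, \emph{Weighted $L^\infty$ bounds and uniqueness for the Boltzmann BGK model}, Arch. Rational Mech. Anal. \textbf{125} (1993), 289--295.

\bibitem{Serre}
Denis Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{35} (2018), 1209--1234; arXiv:1705.00331.

\bibitem{Yun}
Seok-Bae Yun, \emph{Cauchy problem for the Boltzmann-BGK model near a global Maxwellian}, J. Math. Phys. \textbf{51} (2010), 123514.

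\end{thebibliography}
\end{document}
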